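\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\S{{\mathbb S}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A Short Proof of Strong Local Nondeterminism and the Exact Modulus of
Continuity for Spherical Gaussian Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Lan, Marinucci and Xiao on strong local
nondeterminism and the exact uniform modulus of continuity of isotropic Gaussian
fields on $\S^2$. The bound on conditional variances follows from Parseval's
identity and the Cauchy--Schwarz inequality, applied to one elementary test
function, and it holds at all distances. The same method answers the two
questions that these authors raised for the critical spectral index $\alpha=4$:
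the conjectured form of strong local nondeterminism is false, while the
conjectured modulus of continuity is exact.
\end{abstract}

\section{Introduction and Overview}

\subsection{Motivations}

A Gaussian field is strongly locally nondeterministic if its value at a point
cannot be predicted much better from many observations than from the nearest
one. For Euclidean parameter spaces this property is a basic tool in the study of
sample paths, see for instance \cite{Pitt,X07,MWX}. For isotropic fields on the
sphere, whose H\"older regularity was studied in \cite{LS}, it was proved by Lan,
Marinucci and Xiao \cite{LMX}, who deduced the exact uniform modulus of
continuity. Their results have been applied to local times \cite{LX}, and Lu, Ma
and Xiao \cite{LuMaXiao} have extended them to compact two-point homogeneous
spaces, where Jacobi polynomials replace the Legendre polynomials.

The proof in \cite{LMX} has two technical parts. The first is a bump function
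defined through its harmonic coefficients. Its support comes from Huygens'
principle for the wave equation, its size from kernel estimates of Geller and
Mayeli \cite{GM}, and its height from the asymptotics of a series. The second is
an analysis of the variogram, based on the Mehler--Dirichlet formula and on
expansions of the polylogarithm.

Our purpose is to remove both parts. We take as bump function a fixed profile in
the variable $s=(1-\cos\vartheta)/(1-\cos\varepsilon)$, where $\vartheta$ is the
colatitude and $\varepsilon$ is the radius of the bump. Its support and height
are then evident. In this variable the area element is constant and the Laplacian
has polynomial coefficients, so a single use of Parseval's identity gives the only
estimate we need. No individual harmonic coefficient has to be bounded. For the
variogram an upper bound is enough, and it takes a few lines.

The principle of testing a prediction error against a bump function is not new.
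It underlies \cite{LMX} and the Euclidean results in \cite{Pitt,X07}, and Hu and
Lee \cite{HL} use it with eigenfunction expansions on bounded domains. Bounding
the Sobolev norm of a rescaled bump is also standard in kernel approximation, see
\cite[Proposition 3.7]{Kar}; fractional norms are reduced to integer ones in
\cite{CLS}, and on manifolds, through normal coordinates, in \cite{DCX}. What we
add is a realization of this principle on the sphere that needs neither charts nor
the theory of Sobolev spaces, and that deals at no cost with the missing constant
mode. Our passage to the modulus of continuity is a shortened form of the scheme
in \cite{MWX,LMX}.

\subsection{Background and notation}

We refer to \cite{MP} for the facts in this subsection. Write
$d(x,y)=\arccos\langle x,y\rangle$ for the geodesic distance on $\S^2$ and
$\Delta$ for the spherical Laplacian. Let $\{Y_{\ell m}:\ell\ge0,\ |m|\le\ell\}$
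be an orthonormal basis of real spherical harmonics, so that
\[
-\Delta Y_{\ell m}=\ell(\ell+1)Y_{\ell m},\qquad
\sum_{m}Y_{\ell m}(x)Y_{\ell m}(y)=\frac{2\ell+1}{4\pi}P_\ell(\langle x,y\rangle),
\]
where $P_\ell$ is the Legendre polynomial with $P_\ell(1)=1$. A smooth function
$f$ is the uniform sum of its series $\sum_{\ell,m}f_{\ell m}Y_{\ell m}$, where
$f_{\ell m}=\int_{\S^2}fY_{\ell m}$. We set
\[
\|f\|_\alpha^2=\sum_{\ell\ge1}\sum_m \ell^{\alpha}f_{\ell m}^2 .
\]

A centered isotropic Gaussian field has the representation
\begin{equation}\label{rep}
T(x)=\sum_{\ell\ge1}\sum_{m}a_{\ell m}Y_{\ell m}(x)
\end{equation}
in $L^2(\Omega)$ for each $x$, with independent coefficients
$a_{\ell m}\sim N(0,C_\ell)$. As in \cite{LMX}, the term $\ell=0$ has been
dropped. Restoring it leaves increments unchanged and can only increase
conditional variances. Our hypothesis on the angular power spectrum
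$\{C_\ell\}$ is that of \cite{LMX}.

\medskip
\noindent\textbf{Condition (A).} For some $\alpha>2$ and $c_0\ge1$,
\[
c_0^{-1}\ell^{-\alpha}\le C_\ell\le c_0\,\ell^{-\alpha},\qquad \ell=1,2,\dots
\]

The letters $c$ and $K$ stand for positive finite constants which depend only on
$\alpha$ and $c_0$ and may change from line to line. Throughout, $\log$ is the
natural logarithm. Statements on sample paths refer to the continuous version of
the field.

\subsection{Statement of the Main Results}

For $t>0$ put
\[
\rho_\alpha(t)=t^{(\alpha-2)/2}\quad(2<\alpha<4),\qquad
\rho_4(t)=t\sqrt{|\log t|}.
\]
We begin with strong local nondeterminism.

\begin{theorem}\label{ND}
Assume Condition (A). There is a constant $c>0$ such that, for every $n\ge1$ and
every choice of $x_0,x_1,\dots,x_n\in\S^2$,
\begin{equation}\label{SLND}
\Var\big(T(x_0)\mid T(x_1),\dots,T(x_n)\big)\ge
c\min_{1\le k\le n}d(x_0,x_k)^{\alpha-2}.
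\end{equation}
\end{theorem}

For $2<\alpha<4$ the right-hand side is $c\min_k\rho_\alpha(d(x_0,x_k))^2$. This
is Theorem 1 of \cite{LMX}, without the requirement that the minimum distance be
small. The bound for general $\alpha$ appears, for small distances, in Section 3
of that paper. The next statement contains Theorem 2 of \cite{LMX}.

\begin{theorem}\label{MC}
Assume Condition (A).
\begin{itemize}
\item[(i)] For $2<\alpha<4$ there is a constant $K_1\in(0,\infty)$ such that
\[
\lim_{\varepsilon\to0}\ \sup_{0<d(x,y)<\varepsilon}
\frac{|T(x)-T(y)|}{\rho_\alpha(d(x,y))\sqrt{|\log\rho_\alpha(d(x,y))|}}=K_1
\quad\text{a.s.}
\]
\item[(ii)] For $\alpha=4$ there is a constant $K_2<\infty$ such that
\[
\lim_{\varepsilon\to0}\ \sup_{0<d(x,y)<\varepsilon}
\frac{|T(x)-T(y)|}{d(x,y)\,|\log d(x,y)|}=K_2\quad\text{a.s.}
\]
\end{itemize}
\end{theorem}

Two questions about the case $\alpha=4$ were left open in \cite{LMX}. Both are
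answered in Proposition \ref{crit} below.

\begin{itemize}
\item It was conjectured that \eqref{SLND} holds with
$c\min_k\rho_4(d(x_0,x_k))^2$ on the right. This inequality is later taken as a
hypothesis in \cite[Assumption 2.2]{Car}. We show that it fails for every field
satisfying Condition (A) with $\alpha=4$, already for $n=2$.

\item It was also conjectured that the modulus in (ii) is exact, that is,
$K_2>0$. We show that this is true. Lee and Zhang \cite{LZ} recently obtained an
analogous result for a linear stochastic PDE in a critical case, using
correlation bounds and Slepian's lemma.
\end{itemize}

For $\alpha>4$ the results pass to the fields
\[
T^{(k)}=(1-\Delta)^{k/2}T=\sum_{\ell\ge1}\sum_m
\big(1+\ell(\ell+1)\big)^{k/2}a_{\ell m}Y_{\ell m},
\]
and we recover Theorem 3 of \cite{LMX}.

\begin{theorem}\label{MC2}
Assume Condition (A) with $2+2k<\alpha\le4+2k$, where $k\ge1$ is an integer. Then
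the conclusions of Theorem \ref{MC} hold with $T^{(k)}$ in place of $T$ and
$\alpha-2k$ in place of $\alpha$.
\end{theorem}

\subsection{Plan of the Paper}

Section \ref{Tools} contains the bound on the variogram and the bump function.
Theorems \ref{ND}, \ref{MC} and \ref{MC2} are proved in Sections \ref{SecND},
\ref{SecMC} and \ref{SecHD}. Apart from textbook facts on spherical harmonics
and Gaussian vectors, we quote only Dudley's entropy bound and Kolmogorov's
zero--one law, and neither is needed for Theorem \ref{ND}. Section \ref{SecCrit}
treats the two questions for $\alpha=4$ and plays no role in the proofs of the
three theorems.

\section{Technical Tools}\label{Tools}

\subsection{The Variogram}

The binomial series on the right of
\[
\sum_{\ell\ge0}P_\ell(\cos\theta)z^\ell
=(1-ze^{i\theta})^{-1/2}(1-ze^{-i\theta})^{-1/2}
\]
have positive coefficients. Multiplying them and using $P_\ell(1)=1$ gives the
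classical formula \cite[Section 4.9]{Sz}
\begin{equation}\label{cos}
P_\ell(\cos\theta)=\sum_{m=0}^{\ell}p_{\ell m}\cos m\theta,
\qquad p_{\ell m}\ge0,\qquad\sum_{m=0}^{\ell}p_{\ell m}=1 .
\end{equation}

\begin{lemma}\label{vario}
Assume Condition (A) with $2<\alpha\le4$. If $0<d(x,y)\le1/2$, then
\[
d_T(x,y):=\big(\E|T(x)-T(y)|^2\big)^{1/2}\le K\rho_\alpha(d(x,y)).
\]
\end{lemma}

\begin{proof}
Let $\theta=d(x,y)$. By \eqref{cos},
$1-P_\ell(\cos\theta)\le\min(2,\ell^2\theta^2)$. Hence
\begin{align*}
d_T(x,y)^2&=\sum_{\ell\ge1}\frac{2\ell+1}{2\pi}C_\ell\big(1-P_\ell(\cos\theta)\big)\\
&\le K\theta^2\sum_{\ell\le1/\theta}\ell^{3-\alpha}
+K\sum_{\ell>1/\theta}\ell^{1-\alpha}\le K\rho_\alpha(\theta)^2.\qedhere
\end{align*}
\end{proof}

\subsection{The Spherical Bump Function}

Fix once and for all a function $\phi\in C^\infty(\R)$ with
\[
\phi(0)=1,\qquad \phi=0\ \text{ on }[1,\infty),\qquad\int_0^1\phi(s)\,ds=0 .
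\]

\begin{lemma}\label{bump}
Let $x_0\in\S^2$ and $0<h\le2$. The smooth function
\[
f(x)=\phi\Big(\frac{1-\langle x,x_0\rangle}{h}\Big)
\]
satisfies $\int_{\S^2}f=0$ and $\|f\|_\alpha^2\le Kh^{1-\alpha/2}$.
\end{lemma}

\begin{proof}
For functions of $t=\langle x,x_0\rangle$, the area element is $2\pi\,dt$ and the
Laplacian is $\partial_t(1-t^2)\partial_t$. In the variable $s=(1-t)/h$, whose
range $[0,2/h]$ contains $[0,1]$, the area element is therefore $2\pi h\,ds$ and
\begin{equation}\label{Lap}
h\Delta=\partial_s\,s(2-hs)\,\partial_s .
\end{equation}
In particular $\int_{\S^2}f=2\pi h\int_0^1\phi=0$.

Let $p=\lceil\alpha/4\rceil$, so that $p=1$ when $\alpha\le4$. The function
$(1-h\Delta)^pf$ vanishes outside the cap $\{s\le1\}$, which has area $2\pi h$.
On that cap it is bounded uniformly in $h$, because the coefficients in
\eqref{Lap} are polynomials in $(s,h)\in[0,1]\times[0,2]$. Since
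$(h\ell^2)^{\alpha/2}\le(1+h\ell(\ell+1))^{2p}$, Parseval's identity gives
\[
h^{\alpha/2}\|f\|_\alpha^2
\le\sum_{\ell,m}\big(1+h\ell(\ell+1)\big)^{2p}f_{\ell m}^2
=\int_{\S^2}\big((1-h\Delta)^pf\big)^2\le Kh.\qedhere
\]
\end{proof}

\section{Strong Local Nondeterminism: Proof of Theorem \ref{ND}}\label{SecND}

Let $f$ be any smooth function with $\int_{\S^2}f=0$, and take finitely many
points $x_j\in\S^2$ and real numbers $\beta_j$. Put
$\mu_{\ell m}=\sum_j\beta_jY_{\ell m}(x_j)$. Since $f_{00}=0$, we have
\[
\sum_j\beta_jf(x_j)=\sum_{\ell\ge1}\sum_m f_{\ell m}\mu_{\ell m},
\qquad
\E\Big(\sum_j\beta_jT(x_j)\Big)^2=\sum_{\ell\ge1}\sum_m C_\ell\,\mu_{\ell m}^2 .
\]
The Cauchy--Schwarz inequality and the bound $C_\ell^{-1}\le c_0\ell^\alpha$ yield
\begin{equation}\label{CS}
\Big(\sum_j\beta_jf(x_j)\Big)^2\le
c_0\,\|f\|_\alpha^2\ \E\Big(\sum_j\beta_jT(x_j)\Big)^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ND}]
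We may assume that $\varepsilon=\min_{1\le k\le n}d(x_0,x_k)$ is positive. Let
$f$ be the function of Lemma \ref{bump} with $h=1-\cos\varepsilon$, and note that
$h\ge2\varepsilon^2/\pi^2$. Then $f(x_0)=1$ and $f(x_1)=\dots=f(x_n)=0$. For any
real $\gamma_1,\dots,\gamma_n$, inequality \eqref{CS} and Lemma \ref{bump} give
\[
\E\Big(T(x_0)-\sum_{k=1}^n\gamma_kT(x_k)\Big)^2\ge\frac{1}{c_0\|f\|_\alpha^2}
\ge c\,h^{\alpha/2-1}\ge c\,\varepsilon^{\alpha-2}.
\]
As $T$ is centered Gaussian, the minimum of the left-hand side over
$\gamma_1,\dots,\gamma_n$ is the conditional variance in \eqref{SLND}.
\end{proof}

\section{Modulus of Continuity: Proof of Theorem \ref{MC}}\label{SecMC}

For the upper bound we use Dudley's theorem \cite{Dud}, in the form of
\cite[Theorem 1.3.5]{AT}. Let $X$ be a centered Gaussian field on a set which is
compact for the canonical pseudometric $d_X$, and let $N(u)$ be the least number
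of $d_X$-balls of radius $u$ that cover this set. If the integral below is
finite, then $X$ has a $d_X$-continuous version and, almost surely,
\begin{equation}\label{Dudley}
\sup_{d_X(x,y)\le\delta}|X(x)-X(y)|\le K\int_0^\delta\sqrt{\log N(u)}\,du
\quad\text{for all small }\delta>0 .
\end{equation}
For the lower bound we use the following familiar observation.

\begin{lemma}\label{max}
Let $X_1,\dots,X_n$ be centered and jointly Gaussian, with
$\Var(X_k\mid X_1,\dots,X_{k-1})\ge\sigma^2>0$ for each $k$. Then
\[
\P\Big(\max_{k\le n}|X_k|\le\sigma\sqrt{\log n}\Big)\le\eta_n,
\]
where $\eta_n$ depends only on $n$ and tends to $0$.
\end{lemma}

\begin{proof}
Let $q_n=\P(|Z|>\sqrt{\log n})=n^{-1/2+o(1)}$, with $Z$ standard normal. Among
normal laws of variance at least $\sigma^2$, the law $N(0,\sigma^2)$ gives the
largest mass to any interval centered at $0$. Conditioning successively, we bound
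the probability by $\eta_n=(1-q_n)^n\le e^{-nq_n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MC}]
For $2<\alpha\le4$ put $w(t)=\rho_\alpha(t)\sqrt{|\log t|}$ and
\[
\Lambda=\lim_{\varepsilon\to0}\ \sup_{0<d(x,y)<\varepsilon}
\frac{|T(x)-T(y)|}{w(d(x,y))} .
\]
The limit exists by monotonicity. The denominator in (ii) equals $w(d(x,y))$, and
the one in (i) equals $\sqrt{(\alpha-2)/2}\;w(d(x,y))$. So we must show that
$\Lambda$ is finite and constant, and that it is positive when $\alpha<4$.

\medskip
\emph{Step 1: $\Lambda$ is finite.} By Lemma \ref{vario}, $d_T\le Kd^{\,b}$ at
small distances, for some $b>0$. The sphere can be covered by $Kr^{-2}$ caps of
radius $r\le1$, so $N(u)\le Ku^{-2/b}$ for small $u$. Thus $T$ has a continuous
version, and the right-hand side of \eqref{Dudley} is at most
$K\delta\sqrt{|\log\delta|}$ for small $\delta$. By Lemma \ref{vario} we may apply
\eqref{Dudley} to the pair $x,y$ with $\delta=K\rho_\alpha(d(x,y))$. Since then
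$|\log\delta|\le K|\log d(x,y)|$ at small distances, we get $\Lambda\le K$ almost
surely.

\medskip
\emph{Step 2: $\Lambda$ is constant.} For each $L$, the sum of the terms with
$\ell\le L$ in \eqref{rep} is a Lipschitz function, and $w(t)/t\to\infty$ as
$t\to0$. Subtracting this sum from $T$ therefore does not change $\Lambda$. By
continuity, the supremum may be taken over a countable dense set of pairs. Hence,
for every $L$, $\Lambda$ is almost surely equal to a measurable function of
$\{a_{\ell m}:\ell>L\}$. Kolmogorov's zero--one law shows that it is almost surely
constant.

\medskip
\emph{Step 3: $\Lambda$ is positive for $\alpha<4$.} For $0\le k\le n$, let $x_k$
be the point of the equator with longitude $k/n$, and put
$X_k=T(x_k)-T(x_{k-1})$ for $k\ge1$. By Theorem \ref{ND},
\[
\Var(X_k\mid X_1,\dots,X_{k-1})\ge
\Var\big(T(x_k)\mid T(x_0),\dots,T(x_{k-1})\big)\ge c\,\rho_\alpha(1/n)^2 .
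\]
Lemma \ref{max} shows that $\max_k|X_k|>\sqrt c\,w(1/n)$ with probability tending
to one. For each fixed $\varepsilon>0$, the supremum in the definition of
$\Lambda$ is therefore almost surely at least $\sqrt c$. Thus
$\Lambda\ge\sqrt c$.
\end{proof}

\section{Higher-Order Derivatives: Proof of Theorem \ref{MC2}}\label{SecHD}

The field $T^{(k)}$ has the form \eqref{rep}, with angular power spectrum
$(1+\ell(\ell+1))^kC_\ell$. Since $\ell^2\le1+\ell(\ell+1)\le3\ell^2$, it
satisfies Condition (A) with index $\alpha-2k\in(2,4]$, and Theorem \ref{MC}
applies to it. \qed

\section{The Critical Case}\label{SecCrit}

At $\alpha=4$ the logarithmic factor in $\rho_4$ disappears when we observe the
field on both sides of a point. It survives for an increment, provided that the
observations are far from that increment compared with its length. Increments
separated in this way are also used in \cite{LZ}. We estimate their conditional
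variances by \eqref{CS}, with the classical logarithmic cutoff of planar
potential theory.

\begin{proposition}\label{crit}
Assume Condition (A) with $\alpha=4$.
\begin{itemize}
\item[(a)] Let $x_+$ and $x_-$ lie on a great circle through $x_0$, on opposite
sides of $x_0$ and at distance $\varepsilon\le1$ from it. Then
\[
\Var\big(T(x_0)\mid T(x_+),T(x_-)\big)\le K\varepsilon^2,
\]
which is $o(\rho_4(\varepsilon)^2)$ as $\varepsilon\to0$.
\item[(b)] The constant $K_2$ in Theorem \ref{MC} is positive.
\end{itemize}
\end{proposition}

\begin{proof}
(a) We have $6-8\cos v+2\cos2v=4(1-\cos v)^2\le\min(16,v^4)$. By \eqref{cos},
\begin{align*}
\E\big(2T(x_0)-T(x_+)-T(x_-)\big)^2
&=\sum_{\ell\ge1}\frac{2\ell+1}{4\pi}C_\ell
\big(6-8P_\ell(\cos\varepsilon)+2P_\ell(\cos2\varepsilon)\big)\\
&\le K\sum_{\ell\ge1}\ell^{-3}\min(1,\ell^4\varepsilon^4)\le K\varepsilon^2 .
\end{align*}
So the predictor $\frac12(T(x_+)+T(x_-))$ has mean square error at most
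$K\varepsilon^2$.

\medskip
(b) Let $n\ge2$, $\varepsilon=n^{-2}$ and $L=|\log\varepsilon|=2\log n$. For
$1\le k\le n$, let $x_k$ and $y_k$ be the points of the equator with longitudes
$3k/n$ and $3k/n+\varepsilon$, and put $X_k=T(y_k)-T(x_k)$. We claim that
\begin{equation}\label{inc}
\Var(X_k\mid X_1,\dots,X_{k-1})\ge c\,\varepsilon^2L .
\end{equation}
Given this, Lemma \ref{max} shows that
$\max_k|X_k|>\sqrt{c/2}\;\varepsilon|\log\varepsilon|$ with probability tending to
one, and $K_2>0$ follows as in Step 3 above.

To prove \eqref{inc}, fix $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,1]$
and $\chi=1$ on $[3/2,\infty)$. Let $g(u)=\chi(-L^{-1}\log u)$ and $g(0)=1$. Then
$g=1$ on $[0,\varepsilon^{3/2}]$, $g=0$ on $[\varepsilon,\infty)$, and
\[
|g|\le K,\qquad |g'(u)|+u|g''(u)|\le\frac{K}{Lu}.
\]
Let $e$ be the unit tangent vector to the equator at $x_k$ that points towards
$y_k$, and define
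\[
f(x)=\langle x,e\rangle\,g(u),\qquad u=1-\langle x,x_k\rangle .
\]
This function is smooth. It is odd under reflection in the plane $e^\perp$, so
its integral is zero. We have $f(x_k)=0$, and $f(y_k)=\sin\varepsilon$ because
$1-\cos\varepsilon\le\varepsilon^{3/2}$. For $j<k$, the points $x_j$ and $y_j$ are
at distance at least $2/n$ from $x_k$. Since $1-\cos(2/n)\ge\varepsilon$, the
function $f$ vanishes at these points.

From $\Delta\langle x,e\rangle=-2\langle x,e\rangle$ and
$\nabla\langle x,e\rangle\cdot\nabla u=(1-u)\langle x,e\rangle$ we obtain
\[
\Delta f=\langle x,e\rangle\big[u(2-u)g''+4(1-u)g'-2g\big].
\]
Now $\langle x,e\rangle^2\le2u$, and the area element for functions of $u$ is
$2\pi\,du$. By Parseval's identity,
\[
\|f\|_4^2\le\int_{\S^2}(\Delta f)^2\le
\frac{K}{L^2}\int_{\varepsilon^{3/2}}^{\varepsilon}\frac{du}{u}
+K\int_0^\varepsilon u\,du\le\frac KL .
\]
For any real $\gamma_1,\dots,\gamma_{k-1}$, inequality \eqref{CS} now gives
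\[
\sin^2\varepsilon\le\frac KL\ \E\Big(X_k-\sum_{j<k}\gamma_jX_j\Big)^2 ,
\]
and \eqref{inc} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry},
Springer, 2007.

\bibitem{CLS} X. Cai, C. T. Lam and J. Scarlett, On average-case error bounds for
kernel-based Bayesian quadrature, arXiv:2202.10615.

\bibitem{Car} M. Carfagnini, A note on small probabilities for spherical random
fields at a critical regime, arXiv:2508.08562.

\bibitem{DCX} Y. Dorn, C. Chen and N. Xie, Manifold-aware information gain and
lower bounds for Gaussian-process bandits on Riemannian quotient spaces,
arXiv:2605.13524.

\bibitem{Dud} R. M. Dudley, Sample functions of the Gaussian process,
\emph{Ann. Probab.} 1 (1973), 66--103.

\bibitem{GM} D. Geller and A. Mayeli, Continuous wavelets on compact manifolds,
\emph{Math. Z.} 262 (2009), 895--927.

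\bibitem{HL} J. Hu and C. Y. Lee, Sharp regularity and small ball probabilities
for the stochastic heat equation on bounded domains, arXiv:2609.08718.

\bibitem{Kar} T. Karvonen, Asymptotic bounds for smoothness parameter estimates in
Gaussian process interpolation, arXiv:2203.05400.

\bibitem{LMX} X. Lan, D. Marinucci and Y. Xiao, Strong local nondeterminism and
exact modulus of continuity for spherical Gaussian fields, \emph{Stochastic
Process. Appl.} 128 (2018), 1294--1315; arXiv:1603.03642.

\bibitem{LX} X. Lan and Y. Xiao, H\"older conditions of local times and exact
moduli of non-differentiability for spherical Gaussian fields, arXiv:1807.03706.

\bibitem{LS} A. Lang and C. Schwab, Isotropic Gaussian random fields on the
sphere: regularity, fast simulation and stochastic partial differential equations,
\emph{Ann. Appl. Probab.} 25 (2015), 3047--3094.

\bibitem{LZ} C. Y. Lee and T. Zhang, Sharp moduli of continuity for Gaussian
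fields and stochastic PDEs via correlation bounds, arXiv:2607.20956.

\bibitem{LuMaXiao} T. Lu, C. Ma and Y. Xiao, Strong local nondeterminism and exact
modulus of continuity for isotropic Gaussian random fields on compact two-point
homogeneous spaces, \emph{J. Theoret. Probab.} 36 (2023), 2403--2425.

\bibitem{MP} D. Marinucci and G. Peccati, \emph{Random Fields on the Sphere},
Cambridge University Press, 2011.

\bibitem{MWX} M. M. Meerschaert, W. Wang and Y. Xiao, Fernique-type inequalities
and moduli of continuity for anisotropic Gaussian random fields, \emph{Trans.
Amer. Math. Soc.} 365 (2013), 1081--1107.

\bibitem{Pitt} L. D. Pitt, Local times for Gaussian vector fields, \emph{Indiana
Univ. Math. J.} 27 (1978), 309--330.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th edition, American
Mathematical Society, 1975.

\bibitem{X07} Y. Xiao, Strong local nondeterminism and sample path properties of
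Gaussian random fields, in \emph{Asymptotic Theory in Probability and Statistics
with Applications}, Higher Education Press, 2007, 136--176.

\end{thebibliography}

\end{document}
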